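\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{\textbf{The non-null distribution of chi-bar-square statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Under the null hypothesis, the likelihood ratio statistic for testing a normal mean against a convex cone is a mixture of chi-square variables. Its exact distribution under the alternative has been available only for special cones, and for ordered means only with three or four groups. We obtain this distribution for every closed convex cone and every mean, as an absolutely convergent series of central chi-square laws. If the mean forms no obtuse angle with the cone, as holds for all simply ordered alternatives, the series is a true mixture: the degrees of freedom are the dimension of the face that receives the projection, plus a Poisson variable. The weights are then log-concave and satisfy a Crofton formula. We also bound the power from both sides using null weights only. As an application, the exact power of Bartholomew's tests, with known or unknown variance, is given for any number of groups, any sample sizes and any means, and is shown to be computable in polynomial time.
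\end{abstract}

\section{Introduction}

Experimenters often know the direction of an effect before they know its size. In a dose-response study, for example, the mean response may be expected not to decrease with the dose. Likelihood ratio tests that use such information go back to Bartholomew (1959) and Kud\^o (1963). The alternative hypothesis is a convex cone, and the test statistic is the squared length of the projection of the data onto that cone.

The null distribution of this statistic is well understood. It is a finite mixture of chi-square laws, called a \textsl{chi-bar-square} distribution (Shapiro, 1985), and its weights are the \textsl{conic intrinsic volumes} of the cone (Takemura and Kuriki, 1997; McCoy and Tropp, 2014). For ordered means, the weights can be found by recursive integration (Miwa, Hayter and Liu, 2000). Recently, Fu and Wang (2026) proved that the weights are always log-concave, and Kabluchko (2026) identified the cones for which they are most dispersed.

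Planning a study requires the distribution under the alternative as well, and here much less is known. The problem was taken up by Bartholomew (1961). For ordered means, exact power functions have been derived with three or four groups (Bartholomew, 1961; Singh and Wright, 1989), and larger designs are handled by moment approximations or by simulation; see Robertson, Wright and Dykstra (1988, Chapter 2). Circular cones were studied by Pincus (1975). For general cones, there is a comparison with the unrestricted test (Praestgaard, 2012), there are separation rates up to constants (Wei, Wainwright and Guntuboyina, 2019), and there are normal approximations in high dimensions (Goldstein, Nourdin and Peccati, 2017; Han, Sen and Shen, 2022). To our knowledge, no exact counterpart of the chi-bar-square formula has been given under the alternative. The usual derivation uses the independence of the length and the direction of a centered normal vector, and this independence fails when the mean is not zero.

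The simplest case indicates what to look for. Let $X\sim\mathcal N(\Delta,1)$ and let the cone be the half-line $[0,\infty)$. Expanding $e^{\Delta x}$ in the density of $X$, as in the classical series for the noncentral $t$ distribution, gives for $c\ge0$
\begin{equation}\label{eq:halfline}
P\{\max(X,0)^2>c\}=\sum_{i\ge1}\frac{e^{-\Delta^2/2}(\Delta/\sqrt2)^{i-1}}{2\,\Gamma((i+1)/2)}\,P(\chi^2_i>c).
\end{equation}
For $\Delta\ge0$ the statistic is thus still a mixture of central chi-square variables, now with infinitely many components.

We show that such a series exists for every cone and every mean, and we identify its weights. The result covers the projections onto the cone and onto its polar jointly, so it also gives the power when the variance is unknown. At mean zero it reduces to the master Steiner formula of McCoy and Tropp (2014). Our proof rescales the two projections separately, a device that underlies the null theory of Takemura and Kuriki (1997). Expansions in central chi-square laws were used for noncentral quadratic forms by Ruben (1962). We further show that, under an angle condition, each non-null distribution is a limit of \textsl{null} distributions of cones of higher dimension. This carries geometric results about intrinsic volumes over to the alternative.

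Section~\ref{sec:weights} defines the weights, and Section~\ref{sec:properties} states their properties for general cones. Section~\ref{sec:application} solves the power problem for ordered means. Section~\ref{sec:conclusions} lists what remains open. All proofs are in the Appendix.

\section{Mixture weights under the alternative}\label{sec:weights}

\subsection{Notation and preliminaries}

Let $C\subseteq\R^n$ be a closed convex cone, with polar cone $C^\circ=\{w:\ip{w}{\theta}\le0\text{ for all }\theta\in C\}$. Write $y(x)$ and $w(x)$ for the projections of $x$ onto $C$ and $C^\circ$. By the theorem of Moreau (1962), these are the only vectors satisfying
\begin{equation}\label{eq:moreau}
x=y+w,\qquad y\in C,\qquad w\in C^\circ,\qquad \ip{y}{w}=0.
\end{equation}
The maps $y(\cdot)$ and $w(\cdot)$ are Lipschitz, and they are the gradients of the convex functions $\|y(x)\|^2/2$ and $\|w(x)\|^2/2$. Hence the Jacobian matrix $y'(x)$ exists for almost every $x$, and it is symmetric with eigenvalues in $[0,1]$.

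We observe $X\sim\mathcal N(\mu,I_n)$, with probabilities and expectations denoted by $P_\mu$ and $\E_\mu$. Put
\[
\Delta=\|\mu\|,\qquad Y=y(X),\qquad W=w(X),\qquad T=\|Y\|^2,\qquad R=\|W\|^2 .
\]
Then $T$ is the likelihood ratio statistic for $\mu=0$ against $\mu\in C$, and $R$ is the one for $\mu\in C$ against an unrestricted mean. Suppose instead that the scale is unknown and that an independent error sum of squares $Q\sim\chi^2_\nu$, $\nu\ge1$, is available. The first test is then based on the scale-free statistic $\bar E^2=T/(T+R+Q)$. A known nonsingular covariance matrix, and a null hypothesis that is a linear subspace of the cone, are reduced to this setting by whitening and projecting out the subspace.

We take $\chi^2_0$ to be the point mass at zero. The intrinsic volumes $v_0(C),\dots,v_n(C)$ are the probabilities for which $T$ has the law $\sum_i v_i(C)\chi^2_i$ under $P_0$, and $v_i(C)=0$ for all other $i$. For $i\ge0$, the noncentral variable $\chi^2_i(\Delta^2)$ is a chi-square variable whose degrees of freedom are $i$ plus twice a Poisson variable with mean $\Delta^2/2$.

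\subsection{Proposed weights}

Given $X$, let $D$ be a sum of $n$ independent Bernoulli variables whose success probabilities are the eigenvalues of $y'(X)$. Thus
\begin{equation}\label{eq:D}
\E(s^Dt^{\,n-D}\mid X)=\det\{s\,y'(X)+t\,(I_n-y'(X))\}.
\end{equation}
If $C$ is polyhedral, then near almost every point $y(\cdot)$ is the orthogonal projection onto the span of a face. In that case $D$ is just the dimension of the face whose relative interior contains $Y$.

The mean enters through the two inner products
\[
U=\ip{\mu}{Y},\qquad V=\ip{\mu}{W}.
\]
For every real $x$, define $\pi_m(x)=e^{-x}x^m/m!$ for $m\ge0$ and $\pi_m(x)=0$ for $m<0$. These are Poisson probabilities when $x\ge0$. For integers $i,j\ge0$, our weights are
\begin{equation}\label{eq:weights}
p_{ij}(\mu)=\E_\mu\{\pi_{i-D}(U)\,\pi_{j-n+D}(V)\},\qquad p_i(\mu)=\E_\mu\{\pi_{i-D}(U)\}.
\end{equation}
We omit the argument $\mu$ when it is fixed, and we set $p_i=0$ for $i<0$.

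\subsection{Some cones of interest}

The weights $p_i$ are nonnegative whenever $U\ge0$. This holds for every alternative $\mu\in C$ if the cone is \textsl{acute}, meaning that any two of its vectors have a nonnegative inner product. Two families of examples are the following.
\begin{itemize}
\item \textbf{Simple order.} The cone of centered nondecreasing sequences is acute for any sample sizes, because two nondecreasing sequences have a nonnegative weighted covariance.
\item \textbf{Self-dual cones.} The nonnegative orthant, the Lorentz cone, and the positive semidefinite cone with the trace inner product are acute.
\end{itemize}
Negative weights can occur in other situations, as Equation~\ref{eq:halfline} shows for $\Delta<0$. The series remains exact in those cases.

\section{Properties of the weights}\label{sec:properties}

\subsection{Assumptions}

We use the following conditions.
\begin{itemize}
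\item[A1.] $C$ is a closed convex cone in $\R^n$, and $X\sim\mathcal N(\mu,I_n)$.
\item[A2.] $\ip{\mu}{\theta}\ge0$ for all $\theta\in C$; equivalently, $-\mu\in C^\circ$.
\item[A3.] $\mu\in C$.
\end{itemize}
Assumption A1 holds throughout, and it is all that the exact formula needs. Assumption A2 makes the law of $T$ a true mixture. Assumption A3 says that the alternative hypothesis is correctly specified, and it implies A2 when $C$ is acute.

\subsection{Main results}

The first theorem gives the distribution for an arbitrary mean.

\begin{theorem}\label{th:law}
Under A1, the array $(p_{ij})$ is absolutely summable, $p_i=\sum_jp_{ij}$, and for every Borel set $A\subseteq\R^2$,
\begin{equation}\label{eq:joint}
P_\mu\{(T,R)\in A\}=\sum_{i,j\ge0}p_{ij}\,P\{(\chi^2_i,\tilde\chi^2_j)\in A\},
\end{equation}
where $\chi^2_i$ and $\tilde\chi^2_j$ are independent. No other absolutely summable array has this property. In particular, for $c\ge0$,
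\begin{equation}\label{eq:power}
P_\mu(T>c)=\sum_{i\ge1}p_i\,P(\chi^2_i>c),\qquad
P_\mu(\bar E^2>c)=\sum_{i\ge1}\sum_{j\ge0}p_{ij}\,P\Big\{\mathrm{Beta}\Big(\frac i2,\frac{j+\nu}2\Big)>c\Big\}.
\end{equation}
If $C$ is not a linear subspace, then $\sum_{i\text{ even}}p_i=\sum_{i\text{ odd}}p_i=1/2$.
\end{theorem}

The weights decrease faster than any geometric sequence; Lemma~\ref{lem:series} gives an explicit bound. For $\mu=0$, the last assertion of the theorem is the conic Gauss--Bonnet relation, known to statisticians through Shapiro (1987). It turns out to hold for every mean.

Under A2 the weights form a probability distribution with the same structure as in the null case. Let $\kappa_i$ be the volume of the unit ball in $\R^i$, with $\kappa_0=1$.

\begin{theorem}\label{th:mixture}
Suppose that A1 and A2 hold.
\begin{enumerate}[(i)]
\item Given $(X,D)$, let $J$ equal $D$ plus a Poisson variable with mean $\ip{\mu}{Y}$. Then $p_i=P_\mu(J=i)$. Hence $T$ is distributed as a sum of $J$ squared standard normal variables, drawn independently of each other and of $J$.
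\item There are closed convex cones $C_M\subseteq\R^{n+M}$ such that $v_i(C_M)\to p_i$ for every $i$ as $M\to\infty$.
\item The sequence $(i!\,\kappa_i\,p_i)_{i\ge0}$ is log-concave, and so is $(p_i)_{i\ge0}$. On $(0,\infty)$, the variable $\sqrt T$ has a density of the form $e^{-r^2/2}f(r)$ with $f$ log-concave.
\item Suppose that $\mu\notin C^\circ$, and let $G$ be an $n\times m$ matrix of independent standard normal variables, $m\ge1$. Then
\[
P\{\mu+Gu\in C^\circ\text{ for some }u\in\R^m\text{ with }\|u\|\le1\}=2(p_{m-1}+p_{m-3}+\cdots).
\]
\end{enumerate}
\end{theorem}

Part (i) says that the signal acts by adding a Poisson number of degrees of freedom. Parts (iii) and (iv) follow from part (ii), using the inequality of Fu and Wang (2026) and the conic Crofton formula. Part (iv) expresses the weights through the probabilities that random ellipsoids centered at $\mu$ meet the polar cone. It is closely related to the Gaussian kinematic formula of Taylor (2006), which Taylor and Adler (2009) also obtained by a limit of growing dimension.

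For choosing a sample size, one wants a guarantee that depends on $\mu$ only through its length. The lower bound below is of this kind, and it needs no angle condition.

\begin{theorem}\label{th:bounds}
Suppose that A1 and A3 hold, and let $C_\mu$ be the closure of $C+\R\mu$. For every $c\ge0$,
\[
\sum_{i=0}^n v_i(C)\,P\{\chi^2_i(\Delta^2)>c\}\ \le\ P_\mu(T>c)\ \le\ \sum_{i=0}^n v_i(C_\mu)\,P\{\chi^2_i(\Delta^2)>c\}.
\]
The two bounds coincide when $-\mu\in C$.
\end{theorem}

In other words, keeping the null weights and making each component noncentral never overstates the power.

\section{Application to Bartholomew's tests}\label{sec:application}

\subsection{Exact power for any number of groups}

Consider $k\ge2$ independent normal samples with sizes $n_1,\dots,n_k$, means $m_1,\dots,m_k$ and common variance $\sigma^2$. We test equality of the means against $m_1\le\dots\le m_k$. Put $N=\sum_ln_l$, $\bar m=\sum_ln_lm_l/N$ and $u_l=(m_l-\bar m)/\sigma$. In the notation of Section~\ref{sec:weights}, the dimension is $n=k-1$, the mean has coordinates $\mu_l=\sqrt{n_l}\,u_l$, and $\Delta^2=\sum_ln_lu_l^2$. The statistics $T$ and $\bar E^2$ are those of Bartholomew, the latter with $\nu=N-k$.

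By Theorem~\ref{th:law}, it remains to evaluate the weights. The cone has $2^{k-1}$ faces, but the sum over them can be arranged as a recursion of one-dimensional integrals. For $0\le a<b\le k$ and $1\le l<k$, let
\[
N_{ab}=\sum_{l=a+1}^bn_l,\qquad M_{ab}=\sum_{l=a+1}^bn_lu_l,\qquad \delta_l=u_{l+1}-u_l .
\]
Let $\phi_v$ be the $\mathcal N(0,v)$ density. Define the following power series in $(s,t)$, whose coefficients are functions of $x$:
\begin{align}
h_{a,a+1}(x)&=\phi_{n_{a+1}}(x), & h_{a,l+1}(x)&=t\int_0^\infty h_{a,l}(z)\,e^{-t\delta_lz}\,\phi_{n_{l+1}}(x-z)\,dz,\label{eq:rech}\\
F_0(x)&=1, & F_b(x)&=s\sum_{a=0}^{b-1}N_{ab}\,h_{a,b}(0)\int_{-\infty}^xF_a(z)\,e^{sM_{ab}z-N_{ab}z^2/2}\,dz.\label{eq:recF}
\end{align}

\begin{theorem}\label{th:order}
For any $k$, any sample sizes and any means, ordered or not,
\begin{equation}\label{eq:order}
\sum_{i,j\ge0}p_{ij}\,s^it^j=s^{-1}e^{-\Delta^2/2}F_k(\infty).
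\end{equation}
If the $u_l$ are rational and $0<\varepsilon<1$, a deterministic algorithm finds a finitely supported array $(\hat p_{ij})$ with $\sum_{i,j}|\hat p_{ij}-p_{ij}|\le\varepsilon$. Its running time is polynomial in $N$, $\Delta$, $\log(1/\varepsilon)$ and the length of the input.
\end{theorem}

Substituting $\hat p_{ij}$ into Equation~\ref{eq:power} gives both power functions to within $\varepsilon$, at all significance levels at once. The recursion follows the idea of Miwa, Hayter and Liu (2000), who computed the null weights by successive one-dimensional integrations.

\subsection{An example with three groups}

With three groups of equal size, $C$ is a planar wedge of angle $\pi/3$. Let $\mu\in C$ make the angle $\beta$ with one edge. Evaluating Equation~\ref{eq:weights} on the two edges and on the interior gives, for $i\ge1$,
\begin{align*}
p_i={}&\sum_{\gamma=\beta,\ \pi/3-\beta}\Phi(-\Delta\sin\gamma)\,
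\frac{e^{-\Delta^2\cos^2\gamma/2}\,(\Delta\cos\gamma/\sqrt2)^{i-1}}{2\,\Gamma((i+1)/2)}\\
&+1_{i\ge2}\,\frac{e^{-\Delta^2/2}(\sqrt2\Delta)^{i-2}\,\Gamma(i/2)}{2\pi\,(i-2)!}\int_{-\beta}^{\pi/3-\beta}\cos^{i-2}\psi\,d\psi ,
\end{align*}
where $\Phi$ is the standard normal distribution function. Table~\ref{tab:weights} lists the first weights for $\Delta=1$ and $\beta=0$. At the 5\% critical value $c=3.820$, Equation~\ref{eq:power} gives the power $0.221$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccccccc}
$i$&0&1&2&3&4&5&6&7&8\\ \hline
$\Delta=0$&0.333&0.500&0.167&0&0&0&0&0&0\\
$\Delta=1$&0.097&0.237&0.256&0.191&0.115&0.059&0.027&0.011&0.004
\end{tabular}
\caption{Weights $p_i$ for three groups of equal size with $m_1\le m_2=m_3$.}
\label{tab:weights}
\end{table}

\subsection{Minimum power}

For equal sample sizes, Bartholomew (1961) conjectured that the power at a fixed $\Delta$ is smallest when one extreme mean differs from all the others. We do not prove this conjecture. Theorem~\ref{th:bounds} shows, however, that it cannot be wrong by more than one degree of freedom.

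\begin{corollary}\label{cor:min}
Suppose that the sample sizes are equal. Let $L_k$ be a sum of independent Bernoulli variables with success probabilities $1/2,\dots,1/k$, and let $L_1=0$. Let $\mu^*$ be the alternative of length $\Delta>0$ with $m_1<m_2=\dots=m_k$. For all $k\ge2$ and $c\ge0$,
\[
P\{\chi^2_{L_k}(\Delta^2)>c\}\le\min_{\mu\in C,\ \|\mu\|=\Delta}P_\mu(T>c)\le P_{\mu^*}(T>c)\le P\{\chi^2_{1+L_{k-1}}(\Delta^2)>c\}.
\]
\end{corollary}

\section{Conclusions}\label{sec:conclusions}

The chi-bar-square formula extends from the null hypothesis to every mean. For acute cones, the statistic is a true chi-square mixture throughout the alternative, and its weights keep the parity, log-concavity and Crofton properties of intrinsic volumes. For ordered means, this gives the exact power of Bartholomew's tests without any limit on the number of groups.

Some questions remain. We do not know whether $p_i\ge0$ for every $\mu\in C$ when the cone is not acute. The algorithm of Theorem~\ref{th:order} uses the chain structure of the simple order, and we make no claim about the cost of computing the weights for a general cone. Finally, Theorem~\ref{th:mixture}(iv) turns comparisons of power into comparisons of hitting probabilities, which may be useful for Bartholomew's conjecture.

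\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amelunxen, D., Lotz, M., McCoy, M.~B. and Tropp, J.~A. (2014). Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 224--294.

Bartholomew, D.~J. (1959). A test of homogeneity for ordered alternatives. \emph{Biometrika} 46, 36--48.

Bartholomew, D.~J. (1961). A test of homogeneity of means under restricted alternatives. \emph{J. Roy. Statist. Soc. B} 23, 239--281.

Fu, H. and Wang, S. (2026). Log-concavity of conic intrinsic volumes. arXiv:2607.17278.

Goldstein, L., Nourdin, I. and Peccati, G. (2017). Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \emph{Ann. Appl. Probab.} 27, 1--47.

Han, Q., Sen, B. and Shen, Y. (2022). High-dimensional asymptotics of likelihood ratio tests in the Gaussian sequence model under convex constraints. \emph{Ann. Statist.} 50, 376--406.

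Kabluchko, Z. (2026). Extremal properties of circular cones. arXiv:2612.27645.

Kud\^o, A. (1963). A multivariate analogue of the one-sided test. \emph{Biometrika} 50, 403--418.

McCoy, M.~B. and Tropp, J.~A. (2014). From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete Comput. Geom.} 51, 926--963.

Miwa, T., Hayter, A.~J. and Liu, W. (2000). Calculations of level probabilities for normal random variables with unequal variances with applications to Bartholomew's test in unbalanced one-way models. \emph{Comput. Statist. Data Anal.} 34, 17--32.

Moreau, J.~J. (1962). D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires. \emph{C. R. Acad. Sci. Paris} 255, 238--240.

Pincus, R. (1975). Testing linear hypotheses under restricted alternatives. \emph{Math. Operationsforsch. Statist.} 6, 733--751.

Praestgaard, J. (2012). A note on the power superiority of the restricted likelihood ratio test. \emph{J. Multivariate Anal.} 104, 1--15.

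Robertson, T., Wright, F.~T. and Dykstra, R.~L. (1988). \emph{Order Restricted Statistical Inference}. Wiley.

Ruben, H. (1962). Probability content of regions under spherical normal distributions, IV. \emph{Ann. Math. Statist.} 33, 542--570.

Schneider, R. (2014). \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge University Press.

Shapiro, A. (1985). Asymptotic distribution of test statistics in the analysis of moment structures under inequality constraints. \emph{Biometrika} 72, 133--144.

Shapiro, A. (1987). A conjecture related to chi-bar-squared distributions. \emph{Amer. Math. Monthly} 94, 46--48.

Singh, B. and Wright, F.~T. (1989). The power functions of the likelihood ratio tests for a simply ordered trend in normal means. \emph{Comm. Statist. Theory Methods} 18, 2351--2392.

Takemura, A. and Kuriki, S. (1997). Weights of $\bar\chi^2$ distribution for smooth or piecewise smooth cone alternatives. \emph{Ann. Statist.} 25, 2368--2387.

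Taylor, J.~E. (2006). A Gaussian kinematic formula. \emph{Ann. Probab.} 34, 122--158.

Taylor, J.~E. and Adler, R.~J. (2009). Gaussian processes, kinematic formulae and Poincar\'e's limit. \emph{Ann. Probab.} 37, 1459--1482.

Wei, Y., Wainwright, M.~J. and Guntuboyina, A. (2019). The geometry of hypothesis testing over convex cones: generalized likelihood ratio tests and minimax radii. \emph{Ann. Statist.} 47, 994--1024.
\par\endgroup

\appendix
\section{Appendix}

We begin with four lemmas and then prove the results in the order in which they were stated. The variables $U=\ip{\mu}{Y}$ and $V=\ip{\mu}{W}$ keep their meaning under $\E_0$. For $0<s\le1$, put $\lambda_s=(s^{-2}-1)/2$, which ranges over $[0,\infty)$. With this parametrization,
\begin{equation}\label{eq:chilaplace}
\E e^{-\lambda_s\chi^2_i}=s^i,\qquad \E e^{-\lambda_s\chi^2_i(\Delta^2)}=s^ie^{(s^2-1)\Delta^2/2}.
\end{equation}

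\begin{lemma}\label{lem:scale}
For $0<s,t\le1$ and every Borel function $f$ of at most polynomial growth,
\[
\E_\mu\{f(Y,W)\,e^{-\lambda_sT-\lambda_tR}\}=e^{-\Delta^2/2}\,\E_0\{f(sY,tW)\,s^Dt^{\,n-D}e^{sU+tV}\}.
\]
\end{lemma}
\begin{proof}
Since $\|x\|^2=\|y(x)\|^2+\|w(x)\|^2$, the left side equals
\begin{equation}\label{eq:integral}
\frac{e^{-\Delta^2/2}}{(2\pi)^{n/2}}\int f(y(x),w(x))\exp\Big\{\ip{\mu}{x}-\frac{\|y(x)\|^2}{2s^2}-\frac{\|w(x)\|^2}{2t^2}\Big\}dx .
\end{equation}
Define $\Lambda_{s,t}(z)=s\,y(z)+t\,w(z)$. The two summands lie in $C$ and $C^\circ$ and are orthogonal. By the uniqueness in Equation~\ref{eq:moreau},
\[
y(\Lambda_{s,t}(z))=s\,y(z),\qquad w(\Lambda_{s,t}(z))=t\,w(z).
\]
This holds for all $s,t>0$, so $\Lambda_{s,t}$ is a Lipschitz bijection of $\R^n$ with Lipschitz inverse $\Lambda_{1/s,1/t}$. Its Jacobian determinant is positive and is given almost everywhere by Equation~\ref{eq:D}. Substitute $x=\Lambda_{s,t}(z)$ in Equation~\ref{eq:integral}. The exponent becomes $s\ip{\mu}{y(z)}+t\ip{\mu}{w(z)}-\|z\|^2/2$, and the change of variables formula for Lipschitz maps gives the right side.
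\end{proof}

\begin{lemma}\label{lem:series}
We have $p_{ij}=0$ for $i+j<n$, and for every $r>0$,
\[
\sum_{i,j}|p_{ij}|\,r^{i+j-n}\le2^{n/2}e^{2r^2\Delta^2}.
\]
Moreover, $p_i=\sum_jp_{ij}$, each $p_i$ is continuous in $\mu$, and for all complex $s,t$,
\begin{equation}\label{eq:gf}
\sum_{i,j}p_{ij}\,s^it^j=e^{-\Delta^2/2}\,\E_0\{s^Dt^{\,n-D}e^{sU+tV}\}.
\end{equation}
\end{lemma}
\begin{proof}
The likelihood ratio of $P_\mu$ to $P_0$ is $e^{U+V-\Delta^2/2}$. Therefore
\[
p_{ij}=e^{-\Delta^2/2}\,\E_0\Big\{\frac{U^{i-D}}{(i-D)!}\,\frac{V^{j-n+D}}{(j-n+D)!}\Big\},\qquad
p_i=e^{-\Delta^2/2}\,\E_0\Big\{\frac{U^{i-D}}{(i-D)!}\,e^V\Big\},
\]
where a term with a negative exponent is read as zero. The two exponents in $p_{ij}$ add up to $i+j-n$, so the sum to be bounded is at most $\E_0e^{r(|U|+|V|)}$. Now
\[
r(|U|+|V|)\le\sqrt2\,r\Delta\|X\|\le2r^2\Delta^2+\|X\|^2/4,
\]
and $\E_0e^{\|X\|^2/4}=2^{n/2}$. This proves the bound. The other assertions follow from Fubini's theorem and dominated convergence.
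\end{proof}

\begin{lemma}\label{lem:derivative}
Let $\mu=\Delta\eta$, where $\eta$ is a fixed unit vector. Define the entire functions
\[
g_\Delta(s)=\sum_ip_i(\Delta\eta)\,s^i,\qquad q_\Delta(s)=-e^{-\Delta^2/2}\,\E_0\{\ip{\eta}{W}\,s^De^{sU+V}\}.
\]
For $0<s\le1$, we have $g_\Delta(s)=\E_\mu e^{-\lambda_sT}$ and $q_\Delta(s)=-\E_\mu\{\ip{\eta}{W}e^{-\lambda_sT}\}$. For all complex $s$,
\begin{equation}\label{eq:ode}
\frac{\partial g_\Delta(s)}{\partial\Delta}=(s^2-1)\{\Delta g_\Delta(s)+q_\Delta(s)\}.
\end{equation}
\end{lemma}
\begin{proof}
The first two identities follow from Lemmas~\ref{lem:scale} and~\ref{lem:series} with $t=1$. Fix $0<s\le1$, and let $\psi(x)$ be the exponential factor inside the integral in Equation~\ref{eq:integral}, with $t=1$. It is continuously differentiable, and its derivative in the direction $\eta$ is
\[
\{\Delta-s^{-2}\ip{\eta}{y(x)}-\ip{\eta}{w(x)}\}\,\psi(x).
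\]
Since $\psi$ has Gaussian decay, this derivative integrates to zero. Hence
\[
\E_\mu\{\ip{\eta}{Y}e^{-\lambda_sT}\}=s^2\{\Delta g_\Delta(s)+q_\Delta(s)\}.
\]
On the other hand, differentiating the normal density with respect to $\Delta$ gives
\[
\frac{\partial g_\Delta(s)}{\partial\Delta}=\E_\mu\big[\{\ip{\eta}{Y}+\ip{\eta}{W}-\Delta\}e^{-\lambda_sT}\big].
\]
The last two displays yield Equation~\ref{eq:ode} for $0<s\le1$. Differentiation under the expectation in Equation~\ref{eq:gf} shows that its left side is entire in $s$. So is its right side, and the identity extends to all $s$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that A2 holds. For $M\ge1$, the set
\[
K_M=\{(x,\xi)\in\R^n\times\R^M:\ x+M^{-1/2}\|\xi\|\,\mu\in C^\circ\}
\]
is a closed convex cone. It is not a subspace if $\mu\notin C^\circ$. If $(Z,\Xi)$ is standard normal in $\R^n\times\R^M$, then $\mathrm{dist}^2((Z,\Xi),K_M)$ converges in distribution, as $M\to\infty$, to the law of $T$ under $P_\mu$.
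\end{lemma}
\begin{proof}
Put $\ell(x,\xi)=x+M^{-1/2}\|\xi\|\mu$. This map is continuous and positively homogeneous, so $K_M$ is a closed cone. By the triangle inequality,
\[
\ell(x_1+x_2,\xi_1+\xi_2)=\ell(x_1,\xi_1)+\ell(x_2,\xi_2)+\alpha(-\mu)\quad\text{for some }\alpha\ge0 .
\]
Since $-\mu\in C^\circ$, the cone $K_M$ is closed under addition and hence convex. If $\|\xi\|=\sqrt M$, then $(-\mu,\xi)\in K_M$, while $(\mu,-\xi)\in K_M$ only if $\mu\in C^\circ$. This proves the second assertion.

Let $d(x,\xi)=\mathrm{dist}(\ell(x,\xi),C^\circ)$. The function $d$ vanishes on $K_M$ and has Lipschitz constant at most $(1+\Delta^2/M)^{1/2}$. Also, $K_M$ can be reached from $(x,\xi)$ by moving $x$ alone through the distance $d(x,\xi)$. Therefore
\[
(1+\Delta^2/M)^{-1/2}\,d(x,\xi)\le\mathrm{dist}((x,\xi),K_M)\le d(x,\xi).
\]
Finally, $M^{-1/2}\|\Xi\|\to1$ in probability, so $d(Z,\Xi)$ converges in probability to $\mathrm{dist}(Z+\mu,C^\circ)=\|y(Z+\mu)\|$.
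\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
By Lemma~\ref{lem:series}, the right side of Equation~\ref{eq:joint} is a finite signed measure on $[0,\infty)^2$. By Equation~\ref{eq:chilaplace}, its Laplace transform at $(\lambda_s,\lambda_t)$ is $\sum_{i,j}p_{ij}s^it^j$. Lemma~\ref{lem:scale} with $f=1$ and Equation~\ref{eq:gf} show that this is also the Laplace transform of $(T,R)$. A finite signed measure on $[0,\infty)^2$ is determined by its Laplace transform, so Equation~\ref{eq:joint} holds. The array is unique because a power series is determined by its values on $(0,1)^2$.

The first formula in Equation~\ref{eq:power} is a marginal of Equation~\ref{eq:joint}. The second follows by conditioning on $Q$, since $\chi^2_i/(\chi^2_i+\tilde\chi^2_j+Q)$ has the stated beta distribution for $i\ge1$ and is zero for $i=0$.

Taking $s=-1$ in Equation~\ref{eq:ode} shows that $\sum_i(-1)^ip_i(\Delta\eta)$ does not depend on $\Delta$. At $\Delta=0$ it equals $\sum_i(-1)^iv_i(C)$. By the conic Gauss--Bonnet relation, this is zero when $C$ is not a subspace (Amelunxen et al., 2014, Section 5). Since $\sum_ip_i=1$, the last assertion follows.
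\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixture}]
(i) Under A2 we have $U\ge0$, so $\pi_{i-D}(U)=P(J=i\mid X,D)$. Take expectations and apply Theorem~\ref{th:law}.

(ii) Let $C_M=K_M^\circ$. The squared length of the projection onto $C_M$ is the squared distance to $K_M$. By Lemma~\ref{lem:lift} and Equation~\ref{eq:chilaplace},
\[
\sum_iv_i(C_M)\,s^i\longrightarrow\sum_ip_i\,s^i,\qquad 0<s\le1 .
\]
The continuity theorem for probability generating functions gives $v_i(C_M)\to p_i$.

(iii) Put $b_i=i!\,\kappa_i$ and $\rho_i=b_{i-1}b_{i+1}/b_i^2$. Fu and Wang (2026, Theorem 1.1) proved that $\rho_i>1$ and that every closed convex cone $K\subseteq\R^d$ satisfies
\[
v_i(K)^2\ge\rho_i\,\rho_{d-i}\,v_{i-1}(K)\,v_{i+1}(K),\qquad1\le i\le d-1 .
\]
Hence the sequence $b_iv_i(K)$ is log-concave. It also has no internal zeros. Indeed, $v_i(K)$ is a positive multiple of the mixed volume of $i$ copies of $K\cap\mathbb B$ and $d-i$ copies of $K^\circ\cap\mathbb B$, where $\mathbb B$ is the unit ball (Takemura and Kuriki, 1997; Fu and Wang, 2026, Section 3). That mixed volume is positive exactly when $d-\dim K^\circ\le i\le\dim K$ (Schneider, 2014, Theorem 5.1.8).

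A log-concave sequence $(a_i)$ without internal zeros satisfies $a_{i+1}a_j\ge a_ia_{j+1}$ for all $i<j$. These inequalities pass to limits, so by part (ii) they hold for $a_i=b_ip_i$. Thus $(b_ip_i)$ is log-concave, and so is $(p_i)$ because $\rho_i>1$.

For $i\ge1$, the square root of $\chi^2_i$ has density $i\kappa_i(2\pi)^{-i/2}r^{i-1}e^{-r^2/2}$. On $(0,\infty)$, the density of $\sqrt T$ is therefore $e^{-r^2/2}f(r)$, where
\[
f(r)=\sum_{i\ge0}c_i\frac{r^i}{i!},\qquad c_i=(2\pi)^{-(i+1)/2}\,b_{i+1}\,p_{i+1}.
\]
Multiplying the series and pairing the terms $(i,j)$ and $(j,i)$ gives
\[
r\{f'(r)^2-f(r)f''(r)\}=\sum_{i,j}(j-i)\,c_{i+1}c_j\frac{r^{i+j}}{i!\,j!}=\sum_{i<j}(j-i)(c_{i+1}c_j-c_ic_{j+1})\frac{r^{i+j}}{i!\,j!}\ge0 .
\]
Hence $f$ is log-concave.

(iv) We use the conic Crofton formula together with the relation $v_i(K^\circ)=v_{d-i}(K)$ (Amelunxen et al., 2014, Section 5). They state the following. If a closed convex cone $K\subseteq\R^d$ is not a subspace, and $\mathcal L$ is a uniformly distributed subspace of dimension $m<d$, then
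\begin{equation}\label{eq:crofton}
P(K\cap\mathcal L\ne\{0\})=2\{v_{m-1}(K^\circ)+v_{m-3}(K^\circ)+\cdots\}.
\end{equation}
Take $K=K_M$ with $M\ge m$, and $\mathcal L=\{(Gu,Hu):u\in\R^m\}$, where $H$ is an independent $M\times m$ standard normal matrix. Put $\|u\|_M=M^{-1/2}\|Hu\|$, which is almost surely a norm, and let $\mathcal S=\{u:\mu+Gu\in C^\circ\}$.

By homogeneity, $K_M\cap\mathcal L\ne\{0\}$ if and only if $\mathcal S$ contains a vector with $\|u\|_M=1$. The set $\mathcal S$ is closed and does not contain $0$. It is stable under multiplication by any $\alpha\ge1$, because
\[
\mu+\alpha Gu=\alpha(\mu+Gu)+(\alpha-1)(-\mu).
\]
The event in Equation~\ref{eq:crofton} is therefore $\{\min_{u\in\mathcal S}\|u\|_M\le1\}$, where the minimum over the empty set is infinite.

Let $\tau=\min_{u\in\mathcal S}\|u\|$ and $A(r)=2\{p_{m-1}(\mu/r)+p_{m-3}(\mu/r)+\cdots\}$. Since $H^\top H/M\to I_m$ in probability, letting $M\to\infty$ in Equation~\ref{eq:crofton} gives $P(\tau<1)\le A(1)\le P(\tau\le1)$. Replacing $\mu$ by $\mu/r$ replaces $\tau$ by $\tau/r$. Thus $P(\tau\le1)\le P(\tau<r)\le A(r)$ for every $r>1$. The function $A$ is continuous by Lemma~\ref{lem:series}, so $P(\tau\le1)=A(1)$.
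\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
The case $\mu=0$ is trivial, so write $\mu=\Delta\eta$ with $\eta\in C$ a unit vector. Let $T'$ have the law $\sum_iv_i(C)\chi^2_i(\Delta^2)$. Fix $0<s<1$, and for $0\le r\le\Delta$ put
\[
\Psi(r)=g_r(s)\,e^{(s^2-1)(\Delta^2-r^2)/2}.
\]
Then $\Psi(0)=\E e^{-\lambda_sT'}$ and $\Psi(\Delta)=\E_\mu e^{-\lambda_sT}$. By Equation~\ref{eq:ode},
\[
\Psi'(r)=(s^2-1)\,q_r(s)\,e^{(s^2-1)(\Delta^2-r^2)/2}.
\]
Since $(1-s^2)/\lambda_s=2s^2$, we obtain
\begin{align*}
\int_0^\infty e^{-\lambda_sc}\{P(T'\le c)-P_\mu(T\le c)\}\,dc&=\frac{\Psi(0)-\Psi(\Delta)}{\lambda_s}\\
&=2\int_0^\Delta s^2\,q_r(s)\,e^{(s^2-1)(\Delta^2-r^2)/2}\,dr .
\end{align*}
Because $\eta\in C$ and $W\in C^\circ$, we have $-\ip{\eta}{W}\ge0$. By Lemma~\ref{lem:derivative}, $q_r(s)$ is then the Laplace transform at $\lambda_s$ of a finite nonnegative measure. By Equation~\ref{eq:chilaplace}, the other two factors in the last integrand are the Laplace transforms of $\chi^2_2$ and $\chi^2_0(\Delta^2-r^2)$. The right side is therefore the Laplace transform of a nonnegative measure. By uniqueness, $P(T'\le c)\ge P_\mu(T\le c)$ for almost every $c$, and by right continuity for every $c$. This is the lower bound.

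For the upper bound, note that $T=\|X\|^2-\mathrm{dist}^2(X,C)$ can only increase when $C$ is replaced by the larger cone $C_\mu$. This cone is the orthogonal sum of the line $\R\eta$ and the cone $K=C_\mu\cap\eta^\perp$, so $v_{i+1}(C_\mu)=v_i(K)$. The component of $X$ in $\eta^\perp$ is centered and independent of $\ip{\eta}{X}\sim\mathcal N(\Delta,1)$. The statistic for $C_\mu$ thus has the law $\sum_iv_i(K)\chi^2_{i+1}(\Delta^2)$, which gives the upper bound. If $-\mu\in C$, then $C_\mu=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
We work in $\R^k$ with the uncentered cone
\[
\tilde C=\{x:\ x_1/\sqrt{n_1}\le\dots\le x_k/\sqrt{n_k}\}.
\]
It is the orthogonal sum of $C$ and a line orthogonal to $\mu$. Passing from $C$ to $\tilde C$ adds an independent $\chi^2_1$ variable to $T$ and leaves $R$ unchanged, so it multiplies the generating function of the weights by $s$. By Equation~\ref{eq:gf}, it suffices to show that for $\tilde C$,
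\begin{equation}\label{eq:target}
\E_0\{s^Dt^{\,k-D}e^{sU+tV}\}=F_k(\infty).
\end{equation}

The faces of $\tilde C$ correspond to the partitions of $\{1,\dots,k\}$ into consecutive blocks $(a,b]$, and the dimension of a face is its number of blocks. Fix such a partition. Under $P_0$, the variables $z_l=X_l/\sqrt{n_l}$ are independent with laws $\mathcal N(0,1/n_l)$. For each block define
\[
\bar z_{ab}=\frac1{N_{ab}}\sum_{l=a+1}^bn_lz_l,\qquad S_l=\sum_{r=a+1}^ln_r(z_r-\bar z_{ab})\quad(a\le l\le b),
\]
so that $S_a=S_b=0$. By Equation~\ref{eq:moreau} and summation by parts, $Y$ lies in the relative interior of this face exactly when the block means are strictly increasing and all $S_l\ge0$. In that case,
\[
U=\sum_{(a,b]}M_{ab}\,\bar z_{ab},\qquad V=-\sum_{(a,b]}\ \sum_{a<l<b}\delta_lS_l .
\]

Different blocks are independent. Within a block, $(S_l)$ is a Gaussian bridge independent of $\bar z_{ab}\sim\mathcal N(0,1/N_{ab})$. The joint density of $\bar z_{ab}$ and $(S_l)_{a<l<b}$ is therefore
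\begin{equation}\label{eq:blockdensity}
\frac{\phi_{1/N_{ab}}(\bar z_{ab})}{\phi_{N_{ab}}(0)}\prod_{l=a+1}^b\phi_{n_l}(S_l-S_{l-1})
=N_{ab}\,e^{-N_{ab}\bar z_{ab}^2/2}\prod_{l=a+1}^b\phi_{n_l}(S_l-S_{l-1}).
\end{equation}
The block contributes the factor $s\,t^{b-a-1}\exp(sM_{ab}\bar z_{ab}-t\sum_l\delta_lS_l)$ to the integrand in Equation~\ref{eq:target}. By Equation~\ref{eq:rech}, integrating over $S_l\ge0$ leaves
\[
s\,N_{ab}\,h_{a,b}(0)\exp(sM_{ab}\bar z_{ab}-N_{ab}\bar z_{ab}^2/2).
\]
It remains to multiply these expressions, integrate over increasing block means, and sum over partitions. By induction on $b$, separating off the last block, $F_b(x)$ in Equation~\ref{eq:recF} is this sum for partitions of $\{1,\dots,b\}$ with all block means below $x$. This proves Equation~\ref{eq:target}, and with it Equation~\ref{eq:order}.

We turn to the running time. For a power series in $(s,t)$, let $\|\cdot\|_1$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. We have written $F_k(\infty)$ as a sum of $2^{k-1}$ integrals, each over a vector $\zeta\in\R^k$ made up of the block means and the free $S_l$. Each integrand is the product of a monomial in $(s,t)$, a constant not exceeding $N^k$, and at most $3k$ exponential factors.

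By the Cauchy--Schwarz inequality, $|M_{ab}|\le\sqrt N\Delta$, $|\delta_l|\le2\Delta$ and $S_l^2\le N\sum_r(S_r-S_{r-1})^2/n_r$. As $k\le N$, the norm of each integrand is at most
\[
N^k\exp\Big\{2N\Delta\|\zeta\|-\frac{\|\zeta\|^2}{2N^2}\Big\}\le N^k\exp\Big\{4N^4\Delta^2-\frac{\|\zeta\|^2}{4N^2}\Big\}.
\]
Restricting every variable to $[-B,B]$ therefore changes $F_k(\infty)$ in norm by at most
\[
(2N)^k(8\pi N^2)^{k/2}\exp\{4N^4\Delta^2-B^2/(8N^2)\}.
\]
This is below $\varepsilon/3$ for an integer $B$ that is polynomial in $N$, $\Delta$ and $\log(1/\varepsilon)$.

On the restricted region, every exponent has norm at most $\Theta=2N(B+\Delta)^2$. Replace each exponential by its Taylor polynomial of degree $m$. Both have norm at most $e^\Theta$, and they differ in norm by at most $2^{-m}e^{2\Theta}$. The total additional error is at most
\[
3k\,(4NB)^k\,e^{(3k+1)\Theta}\,2^{-m},
\]
which is below $\varepsilon/3$ for an $m$ that is again polynomial.

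Now remove the factor $\prod_l(2\pi n_l)^{-1/2}$, which is common to all partitions. After the two modifications above, Equations~\ref{eq:rech} and~\ref{eq:recF} consist of $O(k^2)$ multiplications and integrations of polynomials in at most four variables, with rational coefficients and degree less than some $d=O(km)$. These operations can be carried out exactly. If $d_0$ is a common denominator for the $O(k^2)$ Taylor polynomials, then every denominator that occurs divides $d_0^{3k}(d!)^k$. Each term involves at most $3k$ Taylor factors and $k$ integrations, so the numerators also have polynomially many digits. Finally, multiply by $s^{-1}$ and by a rational approximation of $e^{-\Delta^2/2}\prod_l(2\pi n_l)^{-1/2}$. Polynomially many digits make the error from this step less than $\varepsilon/3$. The coefficients of the resulting polynomial are the required $\hat p_{ij}$.
\end{proof}

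\begin{proof}[Proof of Corollary~\ref{cor:min}]
For $k$ groups of equal size, the null weights have the generating function $\prod_{l=2}^k(1-1/l+s/l)$ (Robertson, Wright and Dykstra, 1988, Section 2.4). That is, $v_i(C)=P(L_k=i)$, and the first inequality is the lower bound of Theorem~\ref{th:bounds}. Adding the line through $\mu^*$ to $C$ removes the constraint between the first two groups. Thus $C_{\mu^*}$ is the orthogonal sum of that line and the centered simple order cone for the remaining $k-1$ groups, and $v_i(C_{\mu^*})=P(1+L_{k-1}=i)$. The last inequality is then the upper bound of Theorem~\ref{th:bounds}.
\end{proof}

\end{document}
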